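# The limit of objectivity in Gaussian decoherence: A sharp bound in Quantum Phase Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A property of an open quantum system is objective when several observers can read it from separate fragments of the environment. Ranaivoson et al. proposed that, for an oscillator coupled to a bath through position and momentum, the orthonormal basis of the Quantum Phase Space (QPS) is a pointer basis in the sense of Spectrum Broadcast Structure (SBS). This work determines exactly how much pointer information $N$ fragments of a Gaussian state can share, over all measurements of the oscillator and all fragment sizes. The optimum is a concave variational formula. It exceeds the Rényi-2 entropy of the oscillator by at most a constant $c_N$, and this constant is sharp, with $c_2=\frac12\ln(\pi e/8)$ and $c_N\sim e^{-2N}$. At high temperature, two observers therefore miss at least $\frac12\ln(2e/\pi)$ nats of the von Neumann entropy on average, and many observers miss $\ln(e/2)$ nats. In the extended Hu–Paz–Zhang model with Gaussian initial states, the optimal pointer observable is an overcomplete QPS frame or its homodyne limit, and no orthonormal basis carries a nontrivial SBS. These conclusions hold in both Markovian and non-Markovian regimes.

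**Keywords:** Quantum decoherence, Pointer states, Quantum phase space, Quantum Darwinism, Spectrum Broadcast Structure.

## 1. Introduction

An environment that destroys the coherence of a system also stores records of it. Quantum Darwinism [2] explains objectivity by the redundancy of these records. Strong quantum Darwinism [3] requires each fragment to hold the whole entropy of the system as classical information. SBS [4] adds that the fragments be conditionally independent.

Ranaivoson et al. [1] approached these criteria through the QPS. Their framework contains an overcomplete frame of minimum-uncertainty states $|\langle z\rangle\rangle$ and an orthonormal basis $|n,\langle z(t)\rangle\rangle$, which they identified with the SBS pointer basis. They extended the Hu–Paz–Zhang (HPZ) model [5] to all bilinear couplings, and left as a conjecture that these are its pointer states.

Several earlier results bear on this question. Blume-Kohout and Zurek [6] estimated the redundancy of quantum Brownian motion for a massive oscillator. Tuziemski and Korbicz [7] found approximate broadcast structures when recoil is neglected. Correlated Gaussian states have nonzero discord [8], which excludes perfect records but gives no sharp gap. Lami, Khatri, Adesso and Wilde [9] characterized the Gaussian states that $N$ parties can share symmetrically, and bounded their distance to separable states by a term of order $1/N$. Recently, Gao and Adesso proved Gaussian optimality for the minimum output entropy [10] and the entanglement of formation [11]. The first result solves the predictability sieve at a fixed time. The second determines the classical information held by one fragment of a given state. These works do not determine how much information several fragments can hold at once.

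The present work solves that problem. The answer depends only on the number of observers and on the area of the oscillator's uncertainty ellipse. It supports the frame proposed in [1], refutes the SBS claim for the orthonormal basis, and gives the best possible replacement for that claim.

Section 2 fixes the formalism and states the results. Section 3 reduces arbitrary measurements to QPS frames. Section 4 derives the sharp bound and its constants. Section 5 applies it to the extended HPZ model, and Section 6 discusses its scope. Boldface denotes quadrature operators and operators built from them, and logarithms are natural.

## 2. Pointer states and environmental records

### 2.1 General formalism

Let $\mathbf R$ be the vector of quadratures, with $[\mathbf R,\mathbf R^T]=i\Omega$ and $\hbar=1$. Covariance matrices are normalized so that the vacuum has $V=I$, and they satisfy $V\pm i\Omega\ge0$. A Gaussian state is pure when all its symplectic eigenvalues $\nu_j$ equal $1$. Its von Neumann entropy is $S(V)=\sum_jh(\nu_j)$, where [12]

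$$
h(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2=\frac12\int_0^1\ln\frac{\nu^2-s^2}{1-s^2}\,ds .
$$

Williamson's theorem then gives

$$
S(V)=\frac12\int_0^1\ln\frac{\det(V+is\Omega)}{\det(I+is\Omega)}\,ds . \tag{1}
$$

The Rényi-2 entropy is $S_2(V)=\frac12\ln\det V=\sum_j\ln\nu_j$. The difference $h(\nu)-\ln\nu$ is positive for $\nu>1$ and tends to $\ln(e/2)$ as $\nu\to\infty$.

The displacements of a pure one-mode Gaussian state form a QPS frame. It defines the measurement $|\langle z\rangle\rangle\langle\langle z\rangle|\,d\langle p\rangle\,d\langle x\rangle/2\pi$, whose limit under infinite squeezing is homodyne detection.

### 2.2 Objectivity criteria

Consider a Gaussian state of a system $\mathcal S$ and disjoint fragments $E_1,\dots,E_N$, each with finitely many modes. A pointer observable is any positive operator-valued measure on $\mathcal S$, Gaussian or not. Let $p$ be its outcome distribution and $\rho_k^\xi$ the state of $E_k$ given the outcome $\xi$. The record in $E_k$ is measured by the Holevo information

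$$
\chi_k=S(\rho_k)-\int S(\rho_k^\xi)\,p(d\xi),\qquad \bar\chi=\frac1N\sum_{k=1}^N\chi_k . \tag{2}
$$

It bounds what any measurement on $E_k$ can reveal about $\xi$. Both strong quantum Darwinism and SBS require $\chi_k=S(\rho_{\mathcal S})$ for every $k$.

### 2.3 The recordable information

Let $N\ge2$ and $M=N-1$. For $0\le w\le1$, $0\le s<1$ and a probability measure $\sigma$ on $[0,1]$, put

$$
f_w(s)=\frac{M+w}{M(1-w)^2+N^2w(1-s^2)},\qquad J_\sigma(s)=\int f_w(s)\,\sigma(dw). \tag{3}
$$

Define

$$
F_N(\nu)=\max_\sigma\frac12\int_0^1\ln\big[1+(\nu^2-1)J_\sigma(s)\big]ds,\qquad c_N=\max_\sigma\frac12\int_0^1\ln J_\sigma(s)\,ds . \tag{4}
$$

Since $1/N\le f_w(s)\le1/(1-s^2)$, both functionals are weakly continuous in $\sigma$, and the maxima exist.

**Theorem 1.** *Let $\mathcal S$ be one mode with symplectic eigenvalue $\nu$. For every Gaussian state and every pointer observable,*

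$$
\bar\chi\le F_N(\nu).
$$

*The bound is sharp: $F_N(\nu)$ is the supremum of $\min_k\chi_k$ over these states, even when only orthonormal pointer bases are allowed. Moreover $F_N(\nu)\ge\ln\nu$, and*

$$
\tfrac12\ln(\nu^2-1)+c_N\le F_N(\nu)\le\ln\nu+c_N . \tag{5}
$$

**Theorem 2.** *The constants $c_N$ are nonincreasing in $N$, and*

$$
c_2=\frac12\ln\frac{\pi e}{8}\approx0.033,\qquad c_N=e^{-2N}\big(1+O(1/N)\big). \tag{6}
$$

The least possible information deficit $h(\nu)-F_N(\nu)$ therefore tends to $\ln(e/2)-c_N$ as $\nu\to\infty$. This equals $\frac12\ln(2e/\pi)\approx0.274$ for two observers and approaches $0.307$ for many.

**Theorem 3.** *Let $\mathcal S$ have $d$ modes. For every Gaussian state and every pointer observable,*

$$
\sum_{k=1}^N\chi_k\le S(\rho_{\mathcal S})+(N-1)S_2(\rho_{\mathcal S}). \tag{7}
$$

*For fixed symplectic eigenvalues $\nu_1,\dots,\nu_d>1$ and $N\to\infty$,*

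$$
\sup\bar\chi=S_2(\rho_{\mathcal S})+d\,e^{-2N}\big(1+O(1/N)\big). \tag{8}
$$

## 3. Identification of the pointer states within the QPS

### 3.1 One Gaussian ensemble for all fragments

For sets of modes $A_1,\dots,A_N$ and a pure state $\psi$, write $\Phi(\psi)=\sum_kS(\psi_{A_k})$. For a pure Gaussian state with covariance $\gamma$, write $\Phi(\gamma)$.

**Lemma.** *Let $\rho=\int|\psi\rangle\langle\psi|\,d\mu_0$ be any pure-state decomposition of an $n$-mode Gaussian state with covariance $V$. There is a pure covariance matrix $\gamma\le V$ such that*

$$
\Phi(\gamma)\le I_0:=\int\Phi\,d\mu_0 .
$$

For one set of modes, this is the Gaussian optimality theorem of Gao and Adesso [11]. That theorem may select a different $\gamma$ for each fragment, while objectivity concerns a common observable. The joint form is only a tool here, and it is proved below to keep the argument complete.

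### 3.2 Proof of the Lemma

**Step 1: a regularized minimum.** Center $\rho$ and put $V_\psi=\langle\{\mathbf R,\mathbf R^T\}\rangle_\psi$, so that $\int V_\psi\,d\mu_0=V$. For $0<\varepsilon<1$ define

$$
q(x)=-\ln(x+\varepsilon),\qquad Q(x)=\int_0^xq(t)\,dt,\qquad \Phi_\varepsilon(\psi)=\sum_k\big[\operatorname{Tr}Q(\psi_{A_k})-1\big].
$$

The function $\Phi_\varepsilon$ is smooth and Lipschitz on the unit sphere. It is bounded below uniformly in $\varepsilon$ and increases to $\Phi$ as $\varepsilon\downarrow0$.

Fix $\tau>0$, and let $P(U)=\tau\operatorname{Tr}U+\tau^{-1}\operatorname{Tr}(U-V)_+^2$. This penalty is continuously differentiable and increasing in the matrix order. Minimize

$$
\int\Phi_\varepsilon\,d\mu+P(U),\qquad U=\int V_\psi\,d\mu,
$$

over probability measures $\mu$ on unit vectors. Sets of bounded energy are compact, so tightness and Fatou's lemma give a minimizer. Comparison with $\mu_0$ shows that the minimum is at most $I_0+\tau\operatorname{Tr}V$. Below, constants $C$ may depend on $\tau$ but not on $\varepsilon$.

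It follows that $U\le CI$, and that $H=\nabla P(U)$ satisfies $\tau I\le H\le CI$. Let $\mathbf H$ be the quadratic operator with $\langle\mathbf H\rangle_\psi=\operatorname{Tr}HV_\psi$. Varying $\mu$ toward a point mass shows that $\mu$-almost every $\psi$ minimizes $\Phi_\varepsilon+\langle\mathbf H\rangle$. Such a vector has zero mean, because displacements preserve $\Phi_\varepsilon$. Its energy is at most $C$, by comparison with the vacuum. It satisfies

$$
\Big(\mathbf H+\sum_kK_k\Big)\psi=E\psi,\qquad K_k=q(\psi_{A_k}). \tag{9}
$$

The $j$-th eigenvalue of a number operator on at most $n$ modes is at least $j^{1/n}-1$. The decreasing eigenvalues $\lambda_j$ of $\psi_{A_k}$ therefore obey

$$
\sum_j\lambda_j\,j^{1/n}\le C . \tag{10}
$$

Splitting the sum at $\lambda_j=j^{-2}$ gives $\sum_j\lambda_j\ln^2\lambda_j\le C$. Hence $\|K_k\psi\|$, $|E|$ and $\|\mathbf H\psi\|$ are at most $C$, and the fourth moments of $\psi$ are uniformly bounded.

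**Step 2: the second variation.** Let $\mathbf L$ be a complex linear combination of quadratures. Then $Y=\mathbf L\psi$ is orthogonal to $\psi$ and has finite energy. For $A=A_k$, with complement $B$, write

$$
\mathbf L=\mathbf L_A+\mathbf L_B,\qquad \psi=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i',\qquad a_{ij}=\langle e_i,\mathbf L_Ae_j\rangle,\qquad b_{ij}=\langle e'_j,\mathbf L_Be'_i\rangle .
$$

The components of $Y$ are $Y_{ij}=a_{ij}\sqrt{\lambda_j}+\sqrt{\lambda_i}\,b_{ij}$.

Evaluate the minimized functional at $(\psi+zY)/\|\psi+zY\|$, and apply $\partial_z\partial_{\bar z}$ at $z=0$. The second-derivative formula for trace functions [13] gives

$$
0\le\Big\langle Y,\Big(\mathbf H+\sum_kK_k-E\Big)Y\Big\rangle+\sum_k\sum_{i,j}\frac{q(\lambda_i)-q(\lambda_j)}{\lambda_i-\lambda_j}\,\lambda_j|Y_{ij}|^2 .
$$

The Schmidt data depend on $k$, and the quotient means $q'$ when $\lambda_i=\lambda_j$.

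By (9), the first term equals $\operatorname{Re}\langle Y,[\mathbf H+\sum_kK_k,\mathbf L]\psi\rangle$. Every quadrature may be applied to $K_k\psi$, because this vector equals both $q(\psi_A)\psi$ and $q(\psi_B)\psi$. The vector $[K_k,\mathbf L]\psi$ has components $(q(\lambda_i)-q(\lambda_j))a_{ij}\sqrt{\lambda_j}$. Collecting terms yields

$$
\sum_kT_k^\varepsilon(\mathbf L)\le\operatorname{Re}\langle\mathbf L^\dagger[\mathbf H,\mathbf L]\rangle_\psi , \tag{11}
$$

where, with $g=\sqrt{\lambda_i\lambda_j}$ and $m=(\lambda_i+\lambda_j)/2$,

$$
T_k^\varepsilon(\mathbf L)=\sum_{i,j}\varphi^\varepsilon_{ij}\Big[g\big(|a_{ij}|^2+|b_{ij}|^2\big)+2m\operatorname{Re}a_{ij}\bar b_{ij}\Big],\qquad
\varphi^\varepsilon_{ij}=g\int_\varepsilon^\infty\frac{dt}{(\lambda_i+t)(\lambda_j+t)} .
$$

Terms involving a zero Schmidt coefficient cancel, so the sum runs over positive coefficients only.

The Cauchy–Schwarz inequality gives $0\le\varphi^0_{ij}-\varphi^\varepsilon_{ij}\le\theta_i\theta_j$, with $\theta_j^2=\varepsilon/(\lambda_j+\varepsilon)\le1$. For $\mathbf L$ with bounded coefficients, a second application and the fourth-moment bound give

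$$
|T_k^\varepsilon-T_k^0|\le\sum_{i,j}\theta_i\theta_j(\lambda_i+\lambda_j)\big(|a_{ij}|^2+|b_{ij}|^2\big)\le C\Big(\sum_j\min(\lambda_j,\varepsilon)\Big)^{1/2}. \tag{12}
$$

By (10), this tends to zero uniformly in $\psi$.

**Step 3: the choice of $\mathbf L$.** Take a Williamson decomposition $U=\Xi\Lambda\Xi^T$, and put $\gamma=\Xi\Xi^T\le U$. Let $\mathbf L_1,\dots,\mathbf L_n$ be the annihilation operators of these normal modes. Their coefficients are bounded, since $\gamma\le CI$ and $\gamma^{-1}=\Omega^T\gamma\Omega$. They satisfy

$$
\int\langle\mathbf L_i\mathbf L_j\rangle_\psi\,d\mu=0,\qquad
\sum_j\operatorname{Re}\langle\mathbf L_j^\dagger[\mathbf H,\mathbf L_j]\rangle_\psi=-\operatorname{Tr}H(V_\psi-\gamma). \tag{13}
$$

The second identity is the evolution of $\langle\mathbf H\rangle$ under unit-rate photon loss in these modes. We claim that, for each $k$,

$$
\int\sum_jT_k^0(\mathbf L_j)\,d\mu\ge0 . \tag{14}
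$$

Both (13) and (14) are unchanged by unitary mixing of the $\mathbf L_j$. Up to symplectic maps within $A$ and within $B$, a pure Gaussian state is a product of local vacua and two-mode squeezed vacua [14]. We may thus use local annihilation operators, for which $T_k^0\ge0$ term by term, and pairs

$$
\mathbf L=\cosh r\,\mathbf a_A-\sinh r\,\mathbf a_B^\dagger,\qquad \mathbf L'=\cosh r\,\mathbf a_B-\sinh r\,\mathbf a_A^\dagger .
$$

For such a pair put $t=\tanh2r$, $\alpha=\langle e_i,\mathbf a_Ae_j\rangle$ and $\beta=\langle e_j',\mathbf a_B^\dagger e_i'\rangle$. Direct substitution gives

$$
\begin{aligned}
T_k^0(\mathbf L)+T_k^0(\mathbf L')&=\cosh2r\sum_{i,j}\varphi^0_{ij}\big[g(|\alpha|^2+|\beta|^2)-2tm\operatorname{Re}\alpha\bar\beta\big],\\
-2\operatorname{Re}\langle\mathbf L\mathbf L'\rangle_\psi&\ge\cosh2r\sum_{i,j}\big[tm(|\alpha|^2+|\beta|^2)-2g\operatorname{Re}\alpha\bar\beta\big].
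\end{aligned}
$$

The second line omits only nonnegative contributions from the kernels of $\psi_A$ and $\psi_B$.

Now $\varphi^0_{ij}=\varphi(g/m)$, where $\varphi(1/\cosh y)=y/\sinh y$ defines a positive increasing function on $(0,1]$. Add $\varphi(t)$ times the second line to the first. Each summand becomes

$$
\tfrac12\big[\varphi(g/m)-\varphi(t)\big](g-tm)|\alpha+\beta|^2+\tfrac12\big[\varphi(g/m)+\varphi(t)\big](g+tm)|\alpha-\beta|^2\ge0 .
$$

The added term has zero $\mu$-average by (13). This proves (14).

**Step 4: the limits.** Relations (11)–(14) give $\operatorname{Tr}H(U-\gamma)\to0$ as $\varepsilon\to0$. Along a subsequence, $U$ and $\gamma$ therefore converge to the same pure covariance $\gamma_\tau$. The mean number of quanta above the Gaussian state $\gamma_\tau$ tends to zero, so $\mu$ concentrates on that state.

For fixed $\varepsilon_0$, use $\Phi_\varepsilon\ge\Phi_{\varepsilon_0}$ and the continuity of $\Phi_{\varepsilon_0}$. Then let $\varepsilon_0\to0$. The result is

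$$
\Phi(\gamma_\tau)+\tau^{-1}\operatorname{Tr}(\gamma_\tau-V)_+^2\le I_0+\tau\operatorname{Tr}V .
$$

The matrices $\gamma_\tau$ remain bounded as $\tau\to0$, and any limit point has the required properties. ∎

### 3.3 Optimality of the QPS frames

Purify the Gaussian state, and let $V$ be the covariance of all modes outside $\mathcal S$. A measurement on $\mathcal S$ decomposes their state into conditional states, which can be decomposed further into pure states. Concavity of the entropy and the Lemma give one pure $\gamma\le V$ with

$$
\sum_k\chi_k\le\sum_k\big[S(V_k)-S(\gamma_k)\big]. \tag{15}
$$

Here $V_k$ and $\gamma_k$ are the blocks belonging to $E_k$.

In Williamson coordinates $V=\bigoplus_{j\le d}\nu_jI_2\oplus I$. The block of $\gamma$ on the last summand is a covariance matrix bounded by $I$, so it equals $I$. Hence $K=V-\gamma\ge0$ is supported on $d$ modes.

For $d=1$, this mode forms a two-mode squeezed vacuum with $\mathcal S$. Measuring $\mathcal S$ in the frame with covariance $\operatorname{diag}(t,1/t)$ leaves the partner mode with covariance $\operatorname{diag}(y,1/y)$, where $y=(1+\nu t)/(\nu+t)$. As $t$ ranges over $[0,\infty]$ and the axes rotate, this produces every pure covariance below $\nu I_2$. Thus, for each Gaussian state, a QPS frame or its homodyne limit maximizes $\bar\chi$.

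## 4. Relation between the number of observers and the recordable information

### 4.1 The upper bound

Give the purifying modes to $E_N$, which cannot decrease $\chi_N$, and apply (15). Write $K=DD^T$, and let $D_k$ be the rows of $D$ belonging to $E_k$. By (1),

$$
S(V_k)-S(\gamma_k)=\frac12\int_0^1\ln\det\big[I+D_k^T(\gamma_k+is\Omega_k)^{-1}D_k\big]ds . \tag{16}
$$

Define $W$ by

$$
N\bigoplus_k\gamma_k=\gamma+MW .
$$

A positive matrix with $N$ diagonal blocks is at most $N$ times its block-diagonal part. Applied to $\gamma+i\Omega$, this shows that $W+i\Omega\ge0$, so $W$ is a covariance matrix. This splitting adapts the extendibility criterion of [9] to unequal fragments.

Average (16) over $k$ and use the concavity of $\ln\det$. The averaged matrix is $D^T(\gamma+MW+iNs\Omega)^{-1}D$. It can only increase if $W$ is replaced by a pure covariance below it. After this replacement, choose symplectic coordinates in which $\gamma=I$ and $K$ is supported on the first $d$ modes. Then

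$$
\bar\chi\le\frac12\int_0^1\ln\det\big[I+K^{1/2}J(s)K^{1/2}\big]ds,\qquad J(s)=(I+MW+iNs\Omega)^{-1}. \tag{17}
$$

Two properties of $J$ will be used.

**(A)** *For each real unit vector $e$ there is a probability measure $\sigma$, independent of $s$, such that $e^TJ(s)e\le J_\sigma(s)$.*

An orthogonal symplectic map brings $W$ to the form $\bigoplus_l\operatorname{diag}(w_l,1/w_l)$ with $0<w_l\le1$. The corresponding blocks of $J$ are

$$
\frac1{(1+Mw_l)(1+M/w_l)-N^2s^2}\begin{pmatrix}1+M/w_l&-iNs\\ iNs&1+Mw_l\end{pmatrix}. \tag{18}
$$

The larger diagonal entry is $f_{w_l}(s)$, and the imaginary entries do not contribute on real vectors. Take $\sigma(\{w_l\})$ to be the squared norm of the component of $e$ in block $l$, adding the weights of equal $w_l$.

**(B)** *$J(s)\le(I+is'\Omega)^{-1}$, both for $s'=s$ and for $s'=\max(0,Ns-M)$.*

In either case $J^{-1}-(I+is'\Omega)=M(W+i\theta\Omega)$ with $0\le\theta\le1$, and this matrix is positive semidefinite.

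Now let $d=1$. After a rotation, $K=\operatorname{diag}(\kappa_1,\kappa_2)$ on the first mode, with $(1+\kappa_1)(1+\kappa_2)=\nu^2$. Let $\mathcal J$ be the block of $J$ on that mode. By (B), $\mathcal J^{-1}\ge I_2+is\Omega$. The second diagonal entry of this inequality gives $\det\mathcal J\le\mathcal J_{11}$. Therefore

$$
\begin{aligned}
\det(I+K\mathcal J)&=1+\kappa_1\mathcal J_{11}+\kappa_2\mathcal J_{22}+\kappa_1\kappa_2\det\mathcal J\\
&\le1+\kappa_1(1+\kappa_2)\mathcal J_{11}+\kappa_2\mathcal J_{22}.
\end{aligned}
$$

The last two coefficients are nonnegative and sum to $\nu^2-1$. By (A), the right side is at most $1+(\nu^2-1)J_\sigma(s)$ for a single measure $\sigma$. Substitution in (17) proves $\bar\chi\le F_N(\nu)$.

### 4.2 States that approach the bound

Let $\sigma$ give weights $p_l$ to finitely many points $w_l\in(0,1]$. Such measures are weakly dense, so it suffices to realize each of them.

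1. Prepare $\mathcal S$ and a mode $\mathcal R$ in a two-mode squeezed vacuum with local eigenvalue $\nu$. Squeeze $\mathcal R$ to covariance $\operatorname{diag}(\nu^2,1)$. A position measurement on $\mathcal S$ now leaves $\mathcal R$ in a coherent state displaced along $x$.
2. Split $\mathcal R$ into branches with real amplitudes $\sqrt{p_l}$, using vacuum ancillas.
3. Mix branch $l$ with $M$ squeezed vacua of covariance $\operatorname{diag}(w_l,1/w_l)$ in a real interferometer that divides the branch equally among $N$ outputs. Give output $k$ to observer $k$.

Every fragment has conditional covariance $\frac1N\bigoplus_l[I_2+M\operatorname{diag}(w_l,1/w_l)]$. Its unconditional covariance exceeds this by $(\nu^2-1)ee^T/N$, where $e$ has component $\sqrt{p_l}$ along $x_l$. Relations (16) and (18) give

$$
\chi_k=\frac12\int_0^1\ln\big[1+(\nu^2-1)J_\sigma(s)\big]ds\qquad\text{for every }k .
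$$

To obtain an orthonormal pointer basis, divide the position axis into intervals and choose an orthonormal basis on each interval. Refining a measurement cannot decrease $\chi_k$. Along finer nested divisions, $\chi_k$ therefore approaches at least its homodyne value, by lower semicontinuity of relative entropy.

Finally, $f_0=1$, so the point mass $\delta_0$ gives $F_N(\nu)\ge\ln\nu$. Also

$$
1+(\nu^2-1)J_\sigma=\nu^2J_{\sigma'},\qquad \sigma'=\nu^{-2}\delta_0+(1-\nu^{-2})\sigma . \tag{19}
$$

This gives the upper bound in (5). Dropping the term $1$ in (4) gives the lower bound. Theorem 1 is proved. ∎

### 4.3 Two observers

Discarding the least informed fragment cannot lower $\bar\chi$. Hence $F_N$ is nonincreasing in $N$, and by (5) so is $c_N$.

The inequality $\ln J\le uJ-1-\ln u$ gives the following test for any positive function $u(s)$:

$$
\int_0^1uf_w\,ds\le1\ \text{ for all }w\quad\Longrightarrow\quad c_N\le-\frac12\int_0^1\ln u\,ds . \tag{20}
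$$

For $N=2$, put $w=\tan^2(\theta/2)$ with $0\le\theta\le\pi/2$. Then $f_w(s)=[(1+w)(1-s^2\sin^2\theta)]^{-1}$. Since

$$
\int_0^1\frac{\sqrt{1-s^2}}{1-s^2\sin^2\theta}\,ds=\frac{\pi}{2(1+\cos\theta)}=\frac\pi4(1+w),
$$

the function $u=\frac4\pi\sqrt{1-s^2}$ satisfies $\int uf_w=1$ for every $w$.

Conversely, let $\sqrt w$ be uniformly distributed on $[0,1]$. Then $\sigma(dw)=\frac12(1+w)\,d\theta$, and

$$
J_\sigma(s)=\frac12\int_0^{\pi/2}\frac{d\theta}{1-s^2\sin^2\theta}=\frac{\pi}{4\sqrt{1-s^2}}=\frac1{u(s)} .
$$

The upper and lower bounds coincide. Using $\int_0^1\ln(1-s^2)\,ds=2\ln2-2$, we obtain $c_2=\frac12\ln(\pi e/8)$.

### 4.4 Many observers

For small $\eta>0$,

$$
h(\sqrt{1+\eta})=\frac\eta4\Big(1+\ln\frac4\eta\Big)+O\Big(\eta^2\ln\frac1\eta\Big),\qquad
A:=\int_0^1\frac{ds}{1+\eta-s^2}=\frac12\ln\frac4\eta+O\Big(\eta\ln\frac1\eta\Big).
$$

**Lower bound.** Take $\sigma=(\delta_0+N\eta\,\delta_1)/(1+N\eta)$ with $\eta=4e^{-2N}$. Then

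$$
\frac12\int_0^1\ln J_\sigma\,ds=h(\sqrt{1+\eta})-\frac12\ln(1+N\eta)=e^{-2N}+O(N^2e^{-4N}). \tag{21}
$$

**Upper bound.** Now take $\eta=4e^{-2N+4/N}$, so that $A=N-2/N+O(Ne^{-2N})$. Put

$$
u(s)=\frac{1-s^2}{Z(1+\eta-s^2)},\qquad Z=1-\eta A . \tag{22}
$$

This function is decreasing and has integral $1$. It satisfies

$$
-\frac12\int_0^1\ln u\,ds=h(\sqrt{1+\eta})+\frac12\ln Z=e^{-2N}\big(1+O(1/N)\big).
$$

It remains to verify the hypothesis of (20) for large $N$.

If $w\ge1-N^{-2}$, then $f_w\le1/[Nw(1-s^2)]$. Hence $\int uf_w\le A/(NwZ)<1$.

If $0<w<1-N^{-2}$, write

$$
f_w(s)=\frac1{1+Mw}\Big(1+\frac{s^2}{y+1-s^2}\Big),\qquad y=\frac{M(1-w)^2}{N^2w}.
$$

This increases with $s$, so Chebyshev's integral inequality gives $\int uf_w\le\int f_w$. It is therefore enough to show that $B:=\int_0^1s^2(y+1-s^2)^{-1}ds\le Mw$.

- For $w\le1/3$ and $N\ge8$, we have $B\le1/(3y)\le3N^2w/(4M)\le Mw$.
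- For $w>1/3$ and large $N$, we have $B\le\ln(1+1/y)\le\ln(1+2N^5)\le M/3$.

The case $w=0$ is an equality. Theorem 2 is proved. ∎

### 4.5 Systems with several modes

Use (B) in (17) with $s'=\max(0,Ns-M)$. The matrix $I+K$ is the covariance $V$ in the new coordinates, so it has the same entropies as $\rho_{\mathcal S}$. The interval $s\le M/N$ contributes at most $(M/N)S_2(\rho_{\mathcal S})$. On the remaining interval, the substitution $s'=Ns-M$ and (1) bound the contribution by $S(\rho_{\mathcal S})/N$. This proves (7).

For (8), restrict $J$ and $K$ to the first $d$ modes. Put $T=K(I+K)^{-1}$ and $\tilde J=I+T^{1/2}(J-I)T^{1/2}$. Relation (17) becomes

$$
\bar\chi\le S_2(\rho_{\mathcal S})+\frac12\int_0^1\ln\det\tilde J\,ds .
$$

By (B) with $s'=s$, at most $d$ of the $2d$ eigenvalues of $\tilde J$ exceed $1$.

Take $u$ from (22), and let $\ell(u)=u-1-\ln u\ge0$. For all $x>0$ we have $\ln x\le u(x-1)+\ell(u)$. The last term may be dropped when $x\le1$ and $u\le1$. Consequently

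$$
\ln\det\tilde J\le u\operatorname{Tr}T(J-I)+d\,\ell(u)\big(1+\mathbb 1_{\{u>1\}}\big).
$$

The first term has nonpositive integral, by (A) applied to a real eigenbasis of $T$ and the bound $\int uf_w\le1=\int u$. Also $\int\ell(u)=-\int\ln u$. Where $u>1$, the bound $u\le1/Z$ gives $\ell(u)=O(N^2e^{-4N})$. This proves the upper bound in (8).

For fixed $\nu_j>1$ and large $N$, the measure in (21) has mass at least $\nu_j^{-2}$ at zero, so it is of the form $\sigma'$ in (19). A tensor product of the states of Section 4.2 gives the matching lower bound. Theorem 3 is proved. ∎

## 5. Illustrative application: the extended Hu–Paz–Zhang model

The model of [1] couples a harmonic oscillator to bath oscillators through

$$
\mathbf H_I=\mathbf p\sum_l(A_l\mathbf q_l+B_l\mathbf p_l)+\mathbf x\sum_l(C_l\mathbf q_l+D_l\mathbf p_l).
$$

The total Hamiltonian is quadratic, so a Gaussian initial state remains Gaussian. This covers a QPS ground state with a thermal bath, as well as correlated equilibrium states. Let $\Sigma(t)$ be the ordinary position–momentum covariance matrix of the oscillator. With $\hbar$ restored,

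$$
\nu(t)=\frac2\hbar\sqrt{\det\Sigma(t)} .
$$

The reduced state is diagonal in the basis $|n,\langle z(t)\rangle\rangle$ built on the ground covariance $\mathcal G(t)=\Sigma(t)/\nu(t)$. The question is whether the environment records the label $n$.

For any orthonormal basis, the Shannon entropy of the label is at least $h(\nu)$. The uncertainty left to observer $k$ is $H(n|E_k)=H(n)-\chi_k$. Theorems 1 and 3 give, for all $N\ge2$ and every time with $\nu(t)>1$,

$$
\frac1N\sum_kH(n|E_k)\ge h(\nu)-F_N(\nu)\ge\Big(1-\frac1N\Big)\big[h(\nu)-\ln\nu\big]>0 . \tag{23}
$$

An SBS would make the left side zero. Hence neither the QPS basis nor any other orthonormal basis carries a nontrivial SBS. No assumption on the spectral densities, coupling strength or memory enters (23). The bound also holds for infinite fragments, with $\chi_k$ defined as the limit over finite sets of their modes.

Raising the temperature does not close the gap. In weak-coupling equilibrium at frequency $\omega_0$, one has $\nu=\coth(\hbar\omega_0/2k_BT)$. At high temperature,

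$$
S(\rho_{\mathcal S})=\ln\frac{k_BT}{\hbar\omega_0}+1+o(1),\qquad \bar\chi\le\ln\frac{k_BT}{\hbar\omega_0}+\ln2+c_N+o(1).
$$

The branching states of Blume-Kohout and Zurek [6], divided into $N$ equal fragments, correspond to $\sigma=\delta_1$. They give $\chi_k=h\big(\sqrt{1+(\nu^2-1)/N}\big)$, a deficit of $\frac12\ln N$ at large $\nu$. The measure $\delta_0$ describes a classically copied homodyne record, with the known rate $\ln\nu=\ln(2\bar n+1)$ [15]. Theorem 1 shows that no Gaussian environment improves on this classical record by more than $c_N$.

## 6. Discussion and Conclusion

The two structures proposed in [1] have different roles. For every Gaussian state of an oscillator and its environment, an overcomplete frame or its homodyne limit is the best common pointer observable. The orthonormal basis diagonalizes the reduced state, but its label cannot be recorded perfectly in two fragments.

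The exact limit on shared information is $F_N(\nu)$. One observer holding a purification can obtain the full von Neumann entropy. For two observers the optimum is already within $0.033$ nats of the Rényi-2 entropy, and the excess then decays as $e^{-2N}$. The QPS geometry thus has an operational meaning: the logarithm of the uncertainty area, in units of the minimum area, is the largest amount of information that arbitrarily many observers can share.

The results have definite limits. They concern Gaussian states, so they do not exclude approximate broadcast structures formed from cat states or coarse-grained observables. They bound the Holevo information and are compatible with a plateau of quantum mutual information. Sharpness is over all Gaussian environments, and a particular HPZ bath may do worse. For several system modes, (8) is asymptotically sharp, but the exact value at finite $N$ remains open.
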